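# A short proof of the cycle decomposition theorem for compact metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that every class in his homology group $\hat H_d(X)$ of a compact metric space has a σ-representative of minimum length, which can be chosen to consist of simple loops when that length is finite. We give a short proof from the definitions, using one explicit cylinder, the Arzelà–Ascoli theorem and the inequality $a^2+b^2<(a+b)^2$. The theorem was stated for coefficients in $\mathbb Z$, $\mathbb Z/n$ and $\mathbb R$. We prove all its assertions for $\mathbb Z$ and $\mathbb Z/2$, and show that it is false for $\mathbb R$ and for $\mathbb Z/n$ with $n\ge3$.

## 1. Introduction

### Definitions

We use the definitions of [5, Section 3]. Let $X$ be a compact metric space, and take singular chains with coefficients in $\Gamma$, one of the groups $\mathbb Z$, $\mathbb Z/n$, $\mathbb R$. A *cycle* is a singular 1-cycle. The length of $z=\sum a_j\sigma_j$ is $\ell(z)=\sum|a_j|\,\ell(\sigma_j)$. A *loop* is a closed path $[0,1]\to X$, also viewed as a map on $\mathbb R/\mathbb Z$. It is *simple* (a *circlex* in [5]) if it is injective on $[0,1)$. *Area* means two-dimensional Hausdorff measure, defined by the sums $\sum(\operatorname{diam}U_i)^2$.

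An *area extension* of $X$ is a metric space $X'$ containing $X$ isometrically, such that each component of $X'\setminus X$ is homeomorphic to an open disc or an open cylinder. Its *excess area* is the sum of the areas of these components. For a cycle $z$, let $\|z\|\in[0,\infty]$ be the infimum of the excess areas of the area extensions in which $z$ is a boundary.

Gluing two extensions along $X$ shows that $\|z+z'\|\le\|z\|+\|z'\|$. So $\|z-z'\|$ defines a translation-invariant pseudometric on $H_1(X;\Gamma)$. Infinite distances are harmless, since only small ones matter. Identifying classes at distance zero gives the group $H_d(X)$, whose completion is $\hat H_d(X)$. We write $[z]$ for the class of $z$ in $\hat H_d(X)$, and $\|C\|$ for the distance from $C$ to $0$.

The length of $C\in\hat H_d(X)$ is
$$\ell(C)=\inf\Big\{\liminf_k\ell(c_k)\;:\;c_k\text{ are cycles and }[c_k]\to C\Big\}.$$
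(In [5] one first takes the infimum within each singular class, which gives the same number.) A *σ-representative* of $C$ is a sequence of cycles $(z_i)$ with $\sum_i[z_i]=C$. Its length is $\sum_i\ell(z_i)$.

### Results

**Theorem 1** (Georgakopoulos [5, Theorem 3.4]). *Let $X$ be a compact metric space and let $\Gamma=\mathbb Z$ or $\mathbb Z/2$. Every $C\in\hat H_d(X)$ has a σ-representative of length $\ell(C)$, and none is shorter. If $\ell(C)<\infty$, it can be chosen so that every nonzero term is a simple loop.*

Zero terms serve only to allow finite and empty sums. Since $\ell(C)\le\ell(z)$ whenever $[z]=C$, Theorem 1 includes the version for $H_d(X)$ in [5, Theorem 1.4].

In [5] both versions are also asserted for the other coefficient groups. There they are false, even without the clause about simple loops.

**Theorem 2.** *Let $\Gamma=\mathbb R$, or $\Gamma=\mathbb Z/n$ with $n\ge3$. There are a compact metric space $X$ and a cycle $c$ such that every σ-representative of $[c]$ is strictly longer than the infimum of the lengths of the cycles homologous to $c$. In particular, none has length $\ell([c])$.*

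Thus Theorem 1 covers every nontrivial coefficient group for which the statement in [5] holds.

### Previous work and what is new

Theorem 1 extends the theorem of Diestel and Kühn [3] that every element of the topological cycle space of a locally finite graph is a disjoint union of edge sets of circles.

The only earlier proof I know is the original one. It establishes two filling lemmas [5, Section 4]. It then splits $C$ into "primitive" classes, using ordinal-indexed sums and two applications of Zorn's lemma [5, Section 9]. Finally it represents each primitive class by a loop, by assembling a homotopy from infinitely many area extensions [5, Section 10].

There is an analogous decomposition for one-dimensional integral currents, due to Federer [4, 4.2.25] in Euclidean space and to Bonicatto, Del Nin and Pasqualetto [2] in complete metric spaces. It concerns a different group, and the proof in [2] uses compactness, closure and isoperimetric theorems for metric currents.

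The new contributions here are the proof of Theorem 1 and the counterexamples of Theorem 2. The proof treats all loops at once, as a single point of a compact space on which the homology class is continuous. This removes the primitive classes, the transfinite arguments and the limit homotopy. One explicit formula replaces both filling lemmas. No lemma of [5] and no theory of currents is used.

Several ideas are borrowed. Thin cylinders, the quadratic filling bound, and limits of loops sorted by length all occur in [5]. Obtaining indecomposable pieces by extremising a sum of powers is an idea of Ambrosio, Caselles, Masnou and Morel [1]. It is also used in [2], as are the Kuratowski embedding and the Arzelà–Ascoli theorem.

## 2. Proof of Theorem 1

We use three elementary facts about paths.

- Subdividing, concatenating or reparametrising paths preserves homology classes and total length. So does replacing $-\sigma$ by the reverse of $\sigma$.
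- A loop of finite length $\lambda$ can be reparametrised with constant speed, and is then $\lambda$-Lipschitz.
- Length is lower semicontinuous under uniform convergence.

**Lemma 3.** *If $\alpha,\beta$ are $\lambda$-Lipschitz loops with $d(\alpha(s),\beta(s))\le\delta$ for all $s$, then*
$$\|[\alpha]-[\beta]\|\le4\lambda\delta. \tag{1}$$
*Consequently every loop $\gamma$ of finite length satisfies*
$$\|[\gamma]\|\le2\,\ell(\gamma)^2. \tag{2}$$

*Proof.* We take the straight-line homotopy and push its interior slightly off $X$. Embed $X$ isometrically in the normed space $E=C(X)$ by the Kuratowski map $x\mapsto d(x,\cdot)$. Identify $E$ with $E\times\{0\}$ in $E\times\mathbb R^3$, which carries the sum of the two norms. For $\varepsilon>0$ and $(s,t)\in\mathbb R/\mathbb Z\times[0,1]$, put
$$g(s,t)=t(1-t)\,(\cos2\pi s,\ \sin2\pi s,\ t),$$
$$h(s,t)=\big((1-t)\alpha(s)+t\beta(s),\ \varepsilon g(s,t)\big).$$

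For $0<t<1$ the vector $g=(g_1,g_2,g_3)$ is nonzero and determines $(s,t)$ continuously: $2\pi s$ is the argument of $(g_1,g_2)$, and $t=g_3/|(g_1,g_2)|$. So $h$ maps the open cylinder homeomorphically onto a set disjoint from $X$. Hence $X'=X\cup\operatorname{im}h$ is an area extension. In $X'$ the map $h$ is a homotopy from $\alpha$ to $\beta$, so $\alpha-\beta$ is a boundary there.

Both partial derivatives of $g$ have norm at most $2$. With $A=\lambda+2\varepsilon$ and $B=\delta+2\varepsilon$, we therefore have
$$|h(s,t)-h(s',t')|\le A|s-s'|+B|t-t'|.$$
Cut $[0,1]^2$ into a grid of $\lceil NA\rceil\times\lceil NB\rceil$ equal rectangles. The image of each has diameter at most $2/N$. Letting $N\to\infty$ shows that the excess area is at most $4AB$. Letting $\varepsilon\to0$ gives (1).

For (2), give $\gamma$ constant speed and compare it with the constant loop at $\gamma(0)$, taking $\lambda=\ell(\gamma)$ and $\delta=\ell(\gamma)/2$. ∎

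*Proof of Theorem 1.* Applying the definition of $\ell(C)$ to partial sums shows that every σ-representative has length at least $\ell(C)$.

Choose cycles $c_k$ with $[c_k]\to C$ and $\ell(c_k)\le\ell(C)+1/k$. If $\ell(C)=\infty$, then $c_1,\ c_2-c_1,\ c_3-c_2,\dots$ is the required σ-representative. So assume that $M=\ell(C)+1$ is finite.

**Step 1: a compact space.** For a sequence of loops $\gamma=(\gamma_1,\gamma_2,\dots)$, put
$$L(\gamma)=\sum_i\ell(\gamma_i),\qquad Q(\gamma)=\sum_i\ell(\gamma_i)^2,\qquad S(\gamma)=\sum_i[\gamma_i].$$
If $Q(\gamma)<\infty$, then by (2) the last series converges absolutely in the complete group $\hat H_d(X)$. Its sum therefore does not depend on the order of the terms. Let
$$K=\prod_{i\ge1}\big\{(M/i)\text{-Lipschitz loops in }X\big\},$$
where each factor has the uniform metric. By Arzelà–Ascoli, $K$ is a countable product of compact metric spaces, so it is compact and metrisable.

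On $K$, the functions $L$ and $Q$ are lower semicontinuous, being sums of nonnegative lower semicontinuous functions. The map $S$ is continuous on $K$, because its $i$th term is continuous by (1) and has norm at most $2M^2/i^2$ by (2). Moreover:

> $(*)$ Every finite or countable family of loops with $L\le M$ can be turned into a point of $K$ consisting of constant-speed loops, without changing $L$, $Q$ or $S$.

Indeed, list the nonconstant loops in order of nonincreasing length and give them constant speed. If the list is finite, pad it with constant loops. Then $i\,\ell(\gamma_i)\le L\le M$, so $\gamma_i$ is $(M/i)$-Lipschitz.

**Step 2: minimum length.** Each $c_k$ is homologous to a finite sum of loops of total length $\ell(c_k)$, by Euler's argument. Regard the paths of $c_k$ as the edges of a finite multigraph on their endpoints. Over $\mathbb Z$, reverse the paths with negative coefficient and repeat each path according to its multiplicity. Then $\partial c_k=0$ says that in-degrees equal out-degrees. Over $\mathbb Z/2$, directions are irrelevant and $\partial c_k=0$ says that all degrees are even. In both cases the edges split into closed trails (directed ones over $\mathbb Z$), and we concatenate along each trail.

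By $(*)$ we obtain points $\gamma^k\in K$ with $S(\gamma^k)=[c_k]$ and $L(\gamma^k)\le\ell(C)+1/k$. A subsequence converges, and by Step 1 its limit lies in the closed set
$$F=\{\gamma\in K:\ S(\gamma)=C,\ L(\gamma)\le\ell(C)\}.$$
Thus $F$ is nonempty and compact.

**Step 3: simple loops.** Choose $\gamma\in F$ minimising the lower semicontinuous function $Q$. By $(*)$ we may assume that its loops have constant speed.

Suppose that a nonconstant $\gamma_i$ is not simple, say $\gamma_i(s)=\gamma_i(t)$ with $0\le s<t<1$. Cutting at $s$ and $t$ splits $\gamma_i$ into two loops, of lengths $a,b>0$ with $a+b=\ell(\gamma_i)$. Replacing $\gamma_i$ by these two loops preserves $S$ and $L$, and lowers $Q$ by
$$(a+b)^2-a^2-b^2>0.$$
By $(*)$ this gives a point of $F$ with smaller $Q$, a contradiction.

So every $\gamma_i$ is simple or constant. Replacing the constant loops by $0$ gives the required σ-representative. ∎

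**Remark.** The restriction on $\Gamma$ was used only in Euler's argument. Suppose one admits only linear combinations of loops as cycles, both in $\ell(C)$ and in σ-representatives. Then the same proof gives Theorem 1 for every $\mathbb Z/n$, where $|a|$ is the least absolute value of an integer representing $a$.

## 3. The other coefficient groups

This section proves Theorem 2 and is not needed for Theorem 1.

Two steps of [5] fail for these groups. Over $\mathbb R$ we have $\|az\|=\|z\|$ for all $a\ne0$, so the quadratic bound (2) does not pass from loops to cycles. Over $\mathbb Z/n$ with $n\ge3$, Euler's argument fails: the sum of $n$ arcs from one point to another is a cycle, but it need not be a combination of loops of the same total length.

We first show that σ-representatives respect winding numbers. A map $f:X\to S^1$ induces a homomorphism $f_*:H_1(X;\Gamma)\to H_1(S^1;\Gamma)=\Gamma$.

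**Lemma 4.** *Let $f:X\to S^1$ be Lipschitz, let $c$ be a cycle, and let $(z_i)$ be a σ-representative of $[c]$. Then $f_*(z_1+\dots+z_m)=f_*c$ for all large $m$.*

*Proof.* View $S^1$ as the unit circle in $\mathbb R^2$, and let $\lambda>0$ be a Lipschitz constant of $f$. It suffices to show that $f_*z=0$ whenever $z$ bounds in an area extension $X'$ of excess area less than $\pi/\lambda^2$.

By Szpilrajn's theorem, a separable metric space of zero area has topological dimension at most one [6, Chapter VII]. So each component of $X'\setminus X$ has positive area. There are thus only countably many, and $X'\setminus X$ has area less than $\pi/\lambda^2$.

Extend $f$ to $\Phi:X'\to\mathbb R^2$ by McShane's formula
$$\Phi_j(y)=\min_{x\in X}\big(f_j(x)+\lambda d(x,y)\big),\qquad j=1,2.$$
Both coordinates are $\lambda$-Lipschitz, so $\Phi$ maps a set of diameter $r$ into a square of side $\lambda r$. Hence $\Phi(X'\setminus X)$ has outer Lebesgue measure less than $\pi$, and $\Phi$ misses a point $p$ of the open unit disc. So the image of $z$ bounds in $\mathbb R^2\setminus\{p\}$, which retracts onto $S^1$. ∎

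### Real coefficients

Let $X$ be the flat torus $\mathbb R^2/\mathbb Z^2$. Its two coordinate projections induce an isomorphism $w:H_1(X;\mathbb R)\to\mathbb R^2$. For a path $\sigma$, let $u(\sigma)$ be the displacement vector of a lift to $\mathbb R^2$. Then $|u(\sigma)|\le\ell(\sigma)$, and $w(\sum a_j\sigma_j)=\sum a_ju(\sigma_j)$ for every cycle.

Choose $c$ with $w(c)=v=(1,\sqrt2)$. For positive integers $p,q$, the identity
$$v=\tfrac1q\,(q,p)+\big(\sqrt2-\tfrac pq\big)(0,1)$$
shows that $c$ is homologous to a real combination of two closed geodesics. The length of this combination tends to $|v|$ as $p/q\to\sqrt2$.

Suppose that $[c]$ has a σ-representative of length at most $|v|$. By Lemma 4, some partial sum $z=\sum a_j\sigma_j$, written with all $a_j\neq0$, has $w(z)=v$. Then
$$|v|\le\sum|a_j|\,|u(\sigma_j)|\le\ell(z)\le|v|,$$
so every $u(\sigma_j)$ lies in $\mathbb Rv$.

The $a_j$ form a circulation on the finite multigraph with edges $\sigma_j$. Hence $z$ is a real combination of circuits of this multigraph. Each circuit has total displacement in $\mathbb Z^2\cap\mathbb Rv=\{0\}$. Thus $w(z)=0$, a contradiction.

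### Coefficients in $\mathbb Z/n$, $n\ge3$

About the absolute value we use only that $|1|=1$ and that $|a|\ge1$ for $a\ne0$. For $n=3$, the space below is essentially the chain of shrinking diamonds used by Zhong [7] for a question about integral currents. There too, infinitely many branch points would force infinitely many endpoints.

**The space.** The points $x_k=2^{-k}$, $k\ge0$, cut $\mathbb R/\mathbb Z$ into arcs $J_k=[x_k,x_{k-1}]$, $k\ge1$. For odd $k$, replace $J_k$ by $n-1$ parallel copies with the same ends and the same length. With the path metric this gives a compact space $X$. It is a union of countably many arcs, which we call *edges*, of total length $\Lambda<\infty$.

Orient the edges with odd $k$ in the increasing direction, and those with even $k$ in the decreasing direction. For each $k\ge1$ there are exactly $n$ edges at $x_k$, and they point either all towards $x_k$ or all away from it.

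**The cycle.** Let $c=\gamma_1+\dots+\gamma_{n-1}$, where $\gamma_j$ goes once around in the increasing direction, using the $j$th copy of each odd arc. Each even edge is traversed $n-1$ times backwards, and $-(n-1)=1$ in $\mathbb Z/n$. By subdivision, $c$ is therefore homologous to the sum of all edges over $J_1,\dots,J_k$, each with coefficient $1$, and $n-1$ paths of length $2^{-k}$. So the infimum of the lengths of the cycles homologous to $c$ is at most $\Lambda$.

**Edge coordinates.** For an edge $e$, let $f_e:X\to\mathbb R/\mathbb Z$ increase linearly from $0$ to $1$ along $e$ and vanish elsewhere. This map is Lipschitz. Put $w_e=(f_e)_*$, so that $w_e(c)=1$. Every cycle $z$ has the following two properties.

(a) If $w_e(z)\ne0$, then the paths of $z$ cover $e$. Otherwise their images under $f_e$ would miss a point of the circle.

(b) For $k\ge1$ we have $\sum_{e\ni x_k}w_e(z)=0$. Indeed, $\sum_{e\ni x_k}f_e$ lifts to a continuous real function, and so is null-homotopic.

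**The contradiction.** Suppose that $(z_i)$ is a σ-representative of $[c]$ of length at most $\Lambda$. By Lemma 4, for each $e$ the partial sums of $\sum_iw_e(z_i)$ are eventually $1$. By (a), the paths of the $z_i$ cover every edge. This uses up the whole length $\Lambda$. So no arc is covered twice, either by two paths or by two non-overlapping pieces of one path.

Hence for each $e$ exactly one index $i$ has $w_e(z_i)\ne0$, and that value is $1$. By (b), the number of edges at $x_k$ belonging to a given index is divisible by $n$, so it is $0$ or $n$. Consecutive points $x_k$ share an edge. Therefore a single cycle $z=z_i$ has $w_e(z)=1$ for all $e$.

Since $z$ has finitely many paths, we can choose $k\ge1$ so that none of them has an endpoint on an edge at $x_k$. Some path of $z$ visits $x_k$. It must traverse an edge $e$ towards $x_k$, and later an edge $e'$ away from $x_k$. As no arc is covered twice, $e\ne e'$, and $z$ meets the interiors of these edges only in these two traversals. By the choice of orientations, $w_e(z)=-w_{e'}(z)$. Thus $1=-1$ in $\mathbb Z/n$, contradicting $n\ge3$. This proves Theorem 2. ∎
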